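# The luminosity distance to all orders in perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain in closed form every term of the perturbation series for the luminosity distance, at fixed observed redshift and direction, in a perturbed spatially flat FLRW universe. For analytic perturbations we prove that the series converges, and we bound the error of every truncation. The expansion parameter is essentially the Born displacement of the light ray divided by the smoothing length of the potentials. Vector and tensor modes can be included. We then consider a Gaussian random potential of characteristic wavenumber $k$ and a source at comoving distance $r$. We show that the series for the distance modulus has a radius of convergence of exact order $(kr)^{-3/2}$ in the amplitude of the potential.

## I. Introduction

Supernova cosmology rests on the relation between luminosity distance and redshift. In a spatially flat Friedmann–Lemaître–Robertson–Walker (FLRW) universe with conformal time $\eta$, this relation is

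$$
\bar d_L(z)=(1+z)\,a_o\,r,\qquad a(\eta_o-r)=\frac{a_o}{1+z}. \tag{1}
$$

Structure along the line of sight changes (1), and the change is usually computed by expanding in the metric perturbations.

The first-order term goes back to Sasaki [1], and was developed in [2,3]. Ivanov, Liberati, Viel and Visser [4] derived it for two independent scalar potentials, using both the Jacobi map and the van Vleck determinant (see also [5]). The second-order term was found in [6–8], and has since been given in gauge-invariant form [9,10].

There are several results beyond second order. The Jacobi map is known exactly in geodesic light-cone coordinates [11], although the transformation from a standard gauge is carried out order by order. Galaxy number counts have been computed to third order [12], and so have the leading post-Born lensing terms [13]. Diagrammatic rules give the lensing deflection at any order [14], and weak lensing has been formulated as a statistical field theory [15]. To our knowledge, none of this work shows that the series for $d_L(z)$ converges, or bounds the error made by truncating it. The issue is a real one, because each order brings more derivatives of the potentials, and these derivatives are large even when the potentials are small.

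In this paper we establish three results.

1. Equation (16) gives the complete term of order $m$ in $\ln d_L$, for every $m$. It includes all lensing, time-delay, Sachs–Wolfe and source Doppler contributions, together with their couplings.
2. For analytic perturbations this term is at most $(100\beta)^m$ in magnitude, where $\beta$ is the explicit parameter (22). This yields the error bound (23).
3. For a Gaussian random potential the resulting domain of convergence is optimal up to a constant factor, in the sense of (28).

As in [4], the analysis is kinematic, and no field equations are assumed.

Several of our tools are borrowed. We use the chronological expansion of a flow [16], Lagrange inversion, and a displacement field of the kind used for cosmic rulers [17]. We also use an integration by parts that is familiar from averaging theory [18]. The exponent $3/2$ is known to govern the onset of caustics in weak random media [19], and the white-noise description of lensing appears in [20]. What is new in the third result is that this scale is the radius of convergence. In particular, no singularity at complex amplitude spoils the series parametrically earlier.

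The paper is arranged as follows. Section II gives an exact expression for the distance, and section III expands it to all orders. Section IV proves convergence. Section V treats the Gaussian model, and section VI discusses the results. Appendix A adds vector and tensor modes, and appendix B contains the probabilistic calculations.

We set the speed of light to one and use signature $(-,+,+,+)$. We write $t=\eta_o-\eta$ for conformal look-back time, and a dot for $d/dt$.

## II. The luminosity distance

### A. Light rays and redshift

Any metric with two scalar potentials can be written exactly as

$$
ds^2=a^2e^{2\epsilon\Phi}\left[-c^2dt^2+d\vec x^{\,2}\right],\qquad c=1+\epsilon\xi . \tag{2}
$$

Here $\epsilon$ counts orders. To first order $\xi=\Psi-\Phi$, in the notation of [4]. The observer is at rest at the event $t=0$, $\vec x=0$, and looks in the direction $\vec n$.

Null rays do not depend on the conformal factor. With $t$ as parameter they are generated by the Hamiltonian $H=c\,|\vec p\,|$. Write $\vec p=\omega\vec e$ with $\vec e\cdot\vec e=1$, and let $\Pi_e=1-\vec e\,\vec e^{\,T}$. Hamilton's equations become

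$$
\dot{\vec x}=c\,\vec e,\qquad \dot{\vec e}=-\epsilon\,\Pi_e\nabla\xi,\qquad \frac{d\ln\omega}{dt}=-\epsilon\,\vec e\cdot\nabla\xi , \tag{3}
$$

with $\vec x(0)=0$, $\vec e(0)=\vec n$ and $\omega(0)=1$.

An observer at rest measures a frequency proportional to $\omega/(ae^{\epsilon\Phi})$. If the sources have peculiar velocity $\epsilon\vec v(t,\vec x)$, their redshift is therefore given by

$$
\ln(1+z)=\zeta(t)+\mathcal Z(t,\vec n),\qquad \zeta=\ln\frac{a_o}{a}, \tag{4}
$$

$$
\mathcal Z=\epsilon(\Phi_o-\Phi)+\ln\omega+\ln\frac{1+\epsilon\,\vec v\cdot\vec e}{\sqrt{1-\epsilon^2\,\vec v\cdot\vec v}} . \tag{5}
$$

All fields are evaluated on the ray. We assume that the conformal Hubble rate $\mathcal H=\dot\zeta$ is positive.

### B. The Jacobi map and the Jacobi determinant

Vary $\vec n$ at fixed $t$. The equations of motion conserve $\vec p\cdot\delta\vec x$, so $\delta\vec x$ remains orthogonal to $\vec e$. Introduce an orthonormal screen $\vec s_A$, $A=1,2$, orthogonal to $\vec e$ and transported by $\dot{\vec s}_A=\epsilon(\vec s_A\cdot\nabla\xi)\,\vec e$. Define the matrices $D$ and $\mathcal P$ by

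$$
\vec s_A\cdot\delta\vec x=D_{AB}\,\delta n^B,\qquad \vec s_A\cdot\delta\vec p=\mathcal P_{AB}\,\delta n^B .
$$

We vary $\dot{\vec x}=c\vec e$ and $\dot{\vec p}=-\omega\nabla c$, and project on the screen. The terms containing $\delta\omega=\vec e\cdot\delta\vec p$ cancel, leaving

$$
\dot D=\frac{c}{\omega}\,\mathcal P,\qquad \dot{\mathcal P}_{AB}=-\epsilon\,\omega\,\xi_{,AC}\,D_{CB},\qquad D(0)=0,\quad \mathcal P(0)=1 . \tag{6}
$$

Here $\xi_{,AC}=s_A^is_C^j\,\partial_i\partial_j\xi$. The area distance satisfies $d_A^2=a^2e^{2\epsilon\Phi}|\det D|$, and reciprocity [21] gives $d_L=(1+z)^2d_A$.

The determinant can be found from the rays alone. Label each point of the past light cone by its unperturbed position $\vec y=t\vec n$, and define the displacement $\vec X(\vec y)=\vec x(t,\vec n)-\vec y$. The wavefront moves along its normal with speed $c$, so $d^3x=c\,\det D\,dt\,d\Omega$. On the other hand $d^3y=t^2dt\,d\Omega$. Hence

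$$
\det D=\frac{t^2}{c}\,\det\big(1+\nabla_y\vec X\big). \tag{7}
$$

Equation (7) also determines the van Vleck determinant of the bracketed metric in (2). This is $\lambda^2/\det D$, where $\lambda=\int c\,dt/\omega$.

Writing $\mathcal A=\ln d_A$, we have

$$
\mathcal A(t,\vec n)=\ln(at)+\epsilon\Phi-\tfrac12\ln(1+\epsilon\xi)+\tfrac12\,{\rm tr}\ln\big(1+\nabla_y\vec X\big). \tag{8}
$$

The perturbation of the distance at fixed $z$ and $\vec n$ is then, exactly,

$$
\mu(\epsilon):=\ln\frac{d_L(z,\vec n)}{\bar d_L(z)}=\mathcal A(t_s,\vec n)-\mathcal A_0(r),
\qquad \zeta(t_s)+\mathcal Z(t_s,\vec n)=\zeta(r). \tag{9}
$$

Here $\mathcal A_0=\ln(at)$, and $t_s$ is the root that reduces to $r$ at $\epsilon=0$. The distance modulus is shifted by $5\mu/\ln 10$.

### C. Individual peculiar velocities

The velocity of a particular source, or of the observer, need not be expanded. Set $\vec v=0$ in (5), and let $\delta_s$ and $\delta_o$ be the Doppler factors $\gamma(1+\vec v\cdot\vec e)$ at the two ends of the ray. The area distance does not depend on the motion of the source, and aberration multiplies it by $\delta_o$. Thus

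$$
1+z\ \to\ (1+z)\,\frac{\delta_s}{\delta_o},\qquad d_L\ \to\ d_L\,\frac{\delta_s^2}{\delta_o}, \tag{10}
$$

and the observed direction is aberrated in the usual way.

## III. Introducing perturbations to all orders

### A. Calculating the ray and the redshift

In this section the fields need only be smooth. Put $\vec b=\vec x-t\vec e$. By (3), the pair $(\vec b,\vec e)$ follows the vector field $\epsilon\mathcal V(t)$, where

$$
\mathcal V(s)=\big(\xi\,\vec e+s\,\Pi_e\nabla\xi\big)\cdot\frac{\partial}{\partial\vec b}-\big(\Pi_e\nabla\xi\big)\cdot\frac{\partial}{\partial\vec e}. \tag{11}
$$

In (11), $\xi$ and $\nabla\xi$ are evaluated at $(s,\vec b+s\vec e)$.

Any function $f(\vec b,\vec e)$ satisfies $f|_t=f|_0+\epsilon\int_0^t(\mathcal V(s)f)|_s\,ds$ along the ray. Iterating this identity $M$ times leaves a remainder of order $\epsilon^M$. The Taylor coefficient of $\epsilon^m$ in a quantity $F(t,\vec x,\vec e)$, evaluated on the ray, is therefore

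$$
[F]_m=\int_{0<t_1<\dots<t_m<t}dt_1\cdots dt_m\ \mathcal V(t_1)\cdots\mathcal V(t_m)\,F(t,\vec b+t\vec e,\vec e)\Big|_{\vec b=0,\ \vec e=\vec n}, \tag{12}
$$

with $[F]_0=F(t,t\vec n,\vec n)$. Every integral in (12) runs along the unperturbed line of sight. In particular $\vec X=\sum_{m\ge1}\epsilon^m\vec X_m$, with

$$
\vec X_m=[\vec x\,]_m=\int_0^t\Big\{[\xi\vec e\,]_{m-1}(s)-(t-s)\,[\Pi_e\nabla\xi]_{m-1}(s)\Big\}\,ds . \tag{13}
$$

Expanding (5) gives $\mathcal Z=\sum_{m\ge1}\epsilon^m\mathcal Z_m$, with

$$
\mathcal Z_m=\delta_{m1}\Phi_o-[\Phi]_{m-1}-\int_0^t[\vec e\cdot\nabla\xi]_{m-1}\,ds
+\sum_{j=1}^m\frac1j\Big[\tfrac{1+(-1)^j}{2}(\vec v\cdot\vec v)^{j/2}-(-\vec v\cdot\vec e)^j\Big]_{m-j}. \tag{14}
$$

### B. The luminosity distance

Expanding the logarithms in (8) gives, for $m\ge1$,

$$
\mathcal A_m=[\Phi]_{m-1}+\sum_{j=1}^m\frac{(-1)^j}{2j}\Big\{[\xi^j]_{m-j}-\sum_{\substack{m_1+\dots+m_j=m\\ m_i\ge1}}{\rm tr}\big(\nabla_y\vec X_{m_1}\cdots\nabla_y\vec X_{m_j}\big)\Big\}. \tag{15}
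$$

It remains to eliminate $t_s$. Use $\zeta$ as the independent variable, and let a prime denote $\mathcal H^{-1}\partial_t$ at fixed $\vec n$. The second equation in (9) reads $\zeta_s=\zeta(r)-\mathcal Z(\zeta_s)$. Lagrange's inversion formula gives

$$
\mathcal A(t_s)=\mathcal A+\sum_{j\ge1}\frac{(-1)^j}{j!}\,\partial_\zeta^{\,j-1}\big(\mathcal Z^j\mathcal A'\big),
$$

with the right side evaluated at $t=r$. Since $\mathcal Z=O(\epsilon)$, only finitely many terms contribute at each order. The Taylor coefficients of $\mu=\sum_{m\ge1}\mu_m\epsilon^m$ are thus

$$
\boxed{\ \mu_m=\mathcal A_m+\sum_{j=1}^m\frac{(-1)^j}{j!}\sum_{\substack{m_0+m_1+\dots+m_j=m\\ m_0\ge0,\ m_1,\dots,m_j\ge1}}\partial_\zeta^{\,j-1}\big(\mathcal A'_{m_0}\mathcal Z_{m_1}\cdots\mathcal Z_{m_j}\big)\ }\tag{16}
$$

at $t=r$, where $\mathcal A_0'=1/(\mathcal Ht)-1$. Equations (12)–(16) give the distance–redshift relation at every order, with no term neglected. For instance,

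$$
\begin{aligned}
\mu_2&=\mathcal A_2-\mathcal Z_1\mathcal A_1'-\mathcal Z_2\mathcal A_0'+\tfrac12(\mathcal Z_1^2\mathcal A_0')',\\
\mu_3&=\mathcal A_3-\mathcal Z_1\mathcal A_2'-\mathcal Z_2\mathcal A_1'-\mathcal Z_3\mathcal A_0'
+\tfrac12\big(\mathcal Z_1^2\mathcal A_1'+2\mathcal Z_1\mathcal Z_2\mathcal A_0'\big)'-\tfrac16(\mathcal Z_1^3\mathcal A_0')''.
\end{aligned}\tag{17}
$$

### C. Example: first order

Let $\Delta_\Omega$ be the Laplacian on the unit sphere. Taking the divergence of $\vec X_1$, we find

$$
\begin{aligned}
\mathcal A_1&=\Phi_s+\frac1r\int_0^r\xi\,ds-\frac12\int_0^r\frac{r-s}{rs}\,\Delta_\Omega\xi\,ds,\\
\mathcal Z_1&=\Psi_o-\Psi_s+\vec v\cdot\vec n-\int_0^r\partial_\eta\xi\,ds,\qquad
\mu_1=\mathcal A_1+\Big(1-\frac1{\mathcal Hr}\Big)\mathcal Z_1 .
\end{aligned}\tag{18}
$$

This is the standard linear result.

To compare with [4], set $\vec v=0$ and fix the source time. The fractional correction to $d_L$ is then $\mathcal A_1+2\mathcal Z_1$. We use $\Delta_\Omega\xi=s^2(\nabla^2\xi-n^in^j\xi_{,ij})-2s\,\vec n\cdot\nabla\xi$, and reverse $\vec n$, which in [4] is the direction of propagation. All the integrated terms agree.

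The local term is $2\Phi_o-\Phi_s$, whereas the arXiv version of [4] has $2\Phi_o-\Psi_s$. The case of $\Phi=0$ and constant $\xi$ decides between them. The metric is then FLRW with a rescaled time, so at fixed source time the distance must acquire a factor $1+\epsilon\xi$. Equation (18) gives this factor.

## IV. Convergence of the series

### A. The expansion parameter

Fix $z>0$ and a direction $\vec n_0$, and write $\mathcal H_s=\mathcal H(r)$. For complex vectors the dot product is bilinear, and $|\cdot|$ is the Hermitian norm. For $Y=(T,\vec Y)\in\mathbb C^4$ put $\|Y\|=\max(|T|,|\vec Y|)$. The unperturbed ray is $\bar x(\tau)=(\tau,\tau\vec n_0)$.

Choose a length $\rho\le\frac1{10}\min(r,1/\mathcal H_s)$. We make two assumptions:

* The fields $\Phi$, $\xi$ and $\vec v$ extend holomorphically to a neighbourhood of the tube
$$
\mathcal T=\{\bar x(\tau)+Y:\ 0\le\tau\le r,\ \|Y\|\le\rho\}. \tag{19}
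$$
* The function $\zeta$ is holomorphic on $|t-r|\le\rho$, and $|\dot\zeta-\mathcal H_s|\le\mathcal H_s/2$ there.

For band-limited or Gaussian-smoothed fields with analytic time dependence, one can take $\rho$ to be of the order of the smoothing length. Define

$$
Q(\tau,Y)=\int_0^\tau\nabla\xi\big(\bar x(\tau')+Y\big)\,d\tau', \tag{20}
$$

$$
A=\sup_{\mathcal T}\max(|\Phi|,|\xi|,|\vec v\,|),\qquad \Theta=\sup_{0\le\tau\le r,\ \|Y\|\le\rho}|Q(\tau,Y)| . \tag{21}
$$

The transverse part of $Q$ is, up to sign, the Born deflection angle. The modulus in $\Theta$ stands outside the integral, so cancellations along the ray are retained. Our expansion parameter is

$$
\beta=\frac{\alpha}{\rho}\,\max\Big(r,\frac1{\mathcal H_s}\Big),\qquad \alpha=\max(A,\Theta). \tag{22}
$$

**Convergence theorem.** *Under these assumptions $\mu(\epsilon)$ is holomorphic in the disc $100\beta|\epsilon|<1$. In this disc, for every $m\ge1$ and $M\ge0$,*

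$$
|\mu_m|\le(100\beta)^m,\qquad
\Big|\ln\frac{d_L}{\bar d_L}-\sum_{m=1}^M\mu_m\epsilon^m\Big|\le\frac{(100\beta|\epsilon|)^{M+1}}{1-100\beta|\epsilon|}. \tag{23}
$$

The series for $d_L=\bar d_Le^\mu$ then converges in the same disc.

We prove the theorem in the next two subsections. We absorb the complex number $\epsilon$ into the fields, so that $\beta\le10^{-2}$ and $\alpha\le\beta/10$. The aim is to show that $\mu$ is well defined and that $|\mu|\le1$.

### B. Bounding the ray

Let $Y(\tau)$ be a curve with $Y(0)=0$ and length at most $\rho/2$, and put $\vec w(\tau)=\nabla\xi(\bar x(\tau)+Y(\tau))$. Differentiating $Q(\tau,Y(\tau))$ gives

$$
\int_0^\tau\vec w\,d\tau'=Q(\tau,Y(\tau))-\int_0^\tau\partial_YQ\cdot\frac{dY}{d\tau'}\,d\tau' .
$$

For $\|Y\|\le\rho/2$, Cauchy's estimate gives $\|\partial_YQ\|\le2\Theta/\rho$ and $|\nabla\xi|\le2A/\rho$. Hence

$$
\Big|\int_0^\tau\vec w\,d\tau'\Big|\le2\alpha,\qquad \int_0^\tau|\vec w|\,d\tau'\le2\beta . \tag{24}
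$$

The first inequality shows that the cancellations survive when the path is bent.

Now take a complex $\vec y$ with $|\vec y-r\vec n_0|\le\rho/4\le r/40$. Set $\kappa=\sqrt{\vec y\cdot\vec y}/r$ and $\vec n=\vec y/(\kappa r)$. With $d=|\vec y/r-\vec n_0|$ we have $|\kappa^2-1|\le2d+d^2$. It follows that

$$
|\kappa-1|\le1.1\,d\le0.03,\qquad |\vec n-\vec n_0|\le2.2\,d\le0.06,\qquad \|\Pi_n\|\le1.13 .
$$

We integrate (3) along $t=\kappa\tau$ for $0\le\tau\le r$, and write $\vec X=\vec x-t\vec n$. The ray is then $\bar x(\tau)+Y(\tau)$, with

$$
Y=\big((\kappa-1)\tau,\ \tau(\vec y/r-\vec n_0)+\vec X\big).
$$

It obeys

$$
\begin{aligned}
\vec e-\vec n&=-\kappa\,\Pi_n\int_0^\tau\vec w\,d\tau'+\kappa\int_0^\tau(\vec e\,\vec e^{\,T}-\vec n\,\vec n^T)\,\vec w\,d\tau',\\
\frac{d\vec X}{d\tau}&=\kappa\,(\vec e-\vec n+\xi\vec e\,).
\end{aligned}\tag{25}
$$

Consider the largest initial interval on which $|\vec e-\vec n|\le3\alpha$ and $Y$ has length at most $\rho/2$. On this interval $|\vec e\,|\le1.07$ and $\|\vec e\,\vec e^{\,T}-\vec n\,\vec n^T\|\le6.4\alpha$. Equations (24) and (25) give

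$$
|\vec e-\vec n|\le1.03\,(2.26+12.8\beta)\,\alpha<2.5\alpha,\qquad \Big|\frac{d\vec X}{d\tau}\Big|\le4.2\alpha .
$$

The length of $Y$ is therefore at most $\max(0.275,\ 0.25+4.2\beta)\,\rho<0.3\rho$. Both defining inequalities are strict, so the interval is the whole of $[0,r]$.

In the third equation of (3) we split $\vec e=\vec n+(\vec e-\vec n)$ and use (24) again. Altogether, at $\tau=r$,

$$
|\vec X(\vec y)|\le4.2\,\beta\rho,\qquad |\ln\omega|\le1.03\,(2.12+6\beta)\,\alpha\le2.3\alpha . \tag{26}
$$

These functions are holomorphic in $\vec y$ and $\epsilon$, because they solve a differential equation that depends holomorphically on both.

### C. Bounding the distance

On the smaller ball $|\vec y-r\vec n_0|\le\rho/8$, Cauchy's estimate and (26) give $\|\nabla_y\vec X\|\le33.6\beta\le0.336$. The last logarithm in (8) is therefore holomorphic, and

$$
\tfrac12\big|{\rm tr}\ln(1+\nabla_y\vec X)\big|\le-\tfrac32\ln0.664<0.62 .
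$$

Next take $\vec y=t\vec n_0$ with $|t-r|\le\rho/8$. The three terms in (5) are bounded by $2\alpha$, $2.3\alpha$ and $1.1\alpha$. Since $\alpha\le\beta\mathcal H_s\rho$, we obtain

$$
|\mathcal Z|\le5.4\alpha\le0.054\,\mathcal H_s\rho .
$$

The assumption on $\zeta$ gives $|\zeta(t)-\zeta(r)|\ge\mathcal H_s|t-r|/2$. On the circle $|t-r|=\rho/8$ this lower bound is $0.0625\,\mathcal H_s\rho$. By Rouché's theorem, the redshift equation in (9) has exactly one root $t_s$ inside the circle. The root is simple, so it is holomorphic in $\epsilon$. For real $\epsilon$ it is real, by uniqueness.

Finally, $\ln[a(t_s)/a(r)]=\mathcal Z(t_s)$. Equations (8) and (9) then give

$$
|\mu|\le5.4\alpha+\ln\tfrac{80}{79}+\alpha+0.6\alpha+0.62<1 .
$$

Thus $\mu$ is holomorphic and bounded by one for $|\epsilon|<1/(100\beta)$. Cauchy's inequality gives the first bound in (23), and summing the geometric tail gives the second. This proves the theorem.

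### D. Example: a uniform focusing lens

Take $\Phi=0$, $\vec v=0$ and $\xi=\frac12q\,\vec x_\perp^{\,2}$, where $q>0$ and $\vec x_\perp$ is transverse to $\vec n_0$. Suppose that $\mathcal H_sr\ge1$. Then $\Theta=q\rho r$ and $\beta=qr^2$.

On the axis $c=\omega=1$ and $\mathcal Z=0$, and (6) becomes $\ddot D=-\epsilon qD$. Hence

$$
\mu=\ln\frac{\sin\sqrt{\epsilon\beta}}{\sqrt{\epsilon\beta}}=-\frac{\epsilon\beta}{6}-\frac{(\epsilon\beta)^2}{180}-\cdots .
$$

This provides a check on section III. On the transverse plane (12) gives $\nabla_y\vec X_1=-\beta/6$ and $\nabla_y\vec X_2=\beta^2/120$. Equation (15) then gives $\mathcal A_2=\beta^2(\frac1{120}-\frac1{72})=-\beta^2/180$, as required.

The radius of convergence is $\pi^2/\beta$. So the dependence of the theorem on $\beta$ is optimal, and only the numerical constant can be improved.

## V. Toy model: a Gaussian random potential

### A. The model and its radius of convergence

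Fix the background, the redshift and the direction. Choose units in which $r=1$, and put $N=kr$. We take

$$
\xi=-2\Phi=G(t)\,u(N\vec x),\qquad \vec v=0 . \tag{27}
$$

Individual velocities can be restored with (10). The growth factor $G$ is real and not identically zero, and both $G$ and $\zeta$ are analytic near $[0,1]$.

The field $u$ is real, centred and Gaussian, with covariance $\int P(|\vec q\,|)\,e^{i\vec q\cdot(\vec x-\vec x')}d^3q$. The spectrum $P$ is continuous, is not identically zero, and decays faster than every exponential. The parameter $\epsilon$ now sets the amplitude of the potential.

Let $R_N$ be the radius of convergence of $\sum\mu_m\epsilon^m$. It depends on the realization of $u$.

**Threshold theorem.** *For every $\delta>0$ there is a constant $K$ such that, for all sufficiently large $N$,*

$$
{\rm Prob}\Big\{K^{-1}N^{-3/2}\le R_N\le K\,N^{-3/2}\Big\}\ge1-\delta . \tag{28}
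$$

We give the argument here and defer the Gaussian calculations to appendix B. The notation $O_P(x_N)$ denotes a quantity whose ratio to $x_N$ is bounded in probability.

### B. Convergence below the threshold

Take $\rho=1/N$. The assumptions of section IV hold for large $N$. Appendix B.1 shows that

$$
A=O_P(N^{1/8}),\qquad \Theta=O_P(N^{1/2}). \tag{29}
$$

Hence $\beta=O_P(N^{3/2})$. The convergence theorem gives $R_N\ge1/(100\beta)$, which is the lower bound in (28).

### C. Divergence above the threshold

Fix $\sigma>0$, and consider real $\epsilon\in[0,\sigma N^{-3/2}]$. By (B1), the quantities $\epsilon\xi$, $\epsilon\partial_t\xi$ and $\epsilon\nabla\xi$ tend to zero in probability, uniformly for $|\vec x|\le3$ and for $t$ near $[0,1]$. The ray stays in this region, and $\mathcal Z$ and $\dot{\mathcal Z}$ also tend uniformly to zero.

With probability tending to one, the redshift equation therefore has a unique simple root $t_s(\epsilon)$ near $1$, for all these $\epsilon$. The signed quantity

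$$
F(\epsilon)=e^{-2\mathcal A_0(r)}\,\big(a^2e^{2\epsilon\Phi}\det D\big)_{t=t_s(\epsilon)}
$$

is then real analytic on $[0,\sigma N^{-3/2}]$. It equals $e^{2\mu}$ near $\epsilon=0$.

The Jacobi equation (6) is the Euler–Lagrange equation of the index form

$$
\mathcal I_\epsilon[\phi]=\int_0^{t_s}\omega\,\big(c^{-1}|\dot\phi|^2-\epsilon\,\xi_{,AB}\,\phi^A\phi^B\big)\,dt,\qquad \phi(0)=\phi(t_s)=0 . \tag{30}
$$

This form is positive at $\epsilon=0$. Appendix B.2 shows that $\sigma$ can be chosen so that, for all large $N$, it takes a negative value at $\epsilon=\sigma N^{-3/2}$ with probability at least $1-\delta/4$.

The lowest Dirichlet eigenvalue of (30) is continuous in $\epsilon$. On this event it therefore vanishes at some $\epsilon_*<\sigma N^{-3/2}$. The corresponding eigenfunction is a nonzero Jacobi field that vanishes at both ends, so $F(\epsilon_*)=0$.

Suppose that $R_N>\epsilon_*$. The identity theorem would give $F=\exp(2\sum\mu_m\epsilon^m)$ on $[0,\epsilon_*]$, which is impossible because an exponential has no zeros. Hence $R_N\le\sigma N^{-3/2}$. Together with the lower bound, this proves (28).

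## VI. Summary and discussion

We have found the complete perturbation series (16) for the luminosity distance at fixed redshift and direction. For analytic perturbations it converges when $100\beta|\epsilon|<1$, and (23) bounds the error of each truncation. The cases $M=1$ and $M=2$ give error bounds for the linear and quadratic approximations. Appendix A extends these statements to arbitrary metric perturbations, with an absolute constant in place of $100$.

The Gaussian model shows which quantity has to be small. Under the Poisson equation, with $\mathcal Hr$ of order one, the density contrast is of order $\epsilon N^2$. An estimate that ignored cancellations along the ray would need this to be small. By (28), the series converges until $\epsilon N^{3/2}$ is of order one, and at that point the density contrast is of order $N^{1/2}$. The expansion of light propagation thus remains valid when the density contrast is large. It fails at the scale where lensing produces caustics.

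This conclusion relies on treating the Doppler shifts exactly, through (10). If a velocity field is expanded instead, it enters $\beta$ through $|\vec v\,|/(\mathcal H_s\rho)$. That is the familiar parameter of redshift-space distortions.

The results have some limitations. The constant $100$ has not been optimized, so (23) is conservative. The convergence theorem applies to smoothed fields, and does not cover point masses or an unsmoothed power-law spectrum. The upper bound in (28) concerns the distance modulus, and we have not proved it for the series of $d_L$ itself. Finally, the metric is taken as given, and we make no claim about the convergence of perturbative solutions of Einstein's equations.

## Appendix A: Vector and tensor modes

Any metric with spacelike slices of constant $t$ can be written as

$$
ds^2=a^2e^{2\epsilon\Phi}\Big[-(1+\epsilon\xi)^2dt^2+(e^{2\epsilon h})_{ij}(dx^i-\epsilon B^idt)(dx^j-\epsilon B^jdt)\Big], \tag{A1}
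$$

where $h$ is a symmetric matrix. We refer directions and velocities to the observers normal to the slices, with spatial frame proportional to $e^{-\epsilon h}$. Put $\omega=|e^{-\epsilon h}\vec p\,|$ and $\vec e=\vec p/|\vec p\,|$. The Hamiltonian is

$$
H=(1+\epsilon\xi)\,\omega+\epsilon\,\vec B\cdot\vec p=|\vec p\,|\,(1+f),
$$

$$
f=(1+\epsilon\xi)\sqrt{1+\vec e\cdot(e^{-2\epsilon h}-1)\vec e}+\epsilon\vec B\cdot\vec e-1 .
$$

The rays satisfy

$$
\dot{\vec x}=(1+f)\vec e+\Pi_e\partial_ef,\qquad \dot{\vec e}=-\Pi_e\nabla f,\qquad \frac{d\ln|\vec p\,|}{dt}=-\vec e\cdot\nabla f, \tag{A2}
$$

with $\vec p(0)=e^{\epsilon h_o}\vec n$.

Equation (5) holds with this $\omega$, and with $e^{-\epsilon h}\vec p/\omega$ in place of $\vec e$. The wavefront is annihilated by $\vec p$, and $\vec p\cdot\dot{\vec x}=H$. Its normal speed in the metric $e^{2\epsilon h}$ is therefore $H/\omega$. The volume argument of section II now gives

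$$
\mathcal A=\ln(at)+\epsilon\Phi+\tfrac\epsilon2\,{\rm tr}\,h+\tfrac12\ln\frac\omega H+\tfrac12\,{\rm tr}\ln(1+\nabla_y\vec X). \tag{A3}
$$

In the chronological series (12), we replace $\epsilon\mathcal V(s)$ by

$$
(f\vec e+\Pi_e\partial_ef+s\,\Pi_e\nabla f)\cdot\partial_{\vec b}-(\Pi_e\nabla f)\cdot\partial_{\vec e}
$$

and evaluate at $\vec e=\vec e(0)$. Collecting powers of $\epsilon$ gives $\mathcal A_m$ and $\mathcal Z_m$. Equation (16) is unchanged.

For convergence, assume that $\vec B$ and $h$ are also holomorphic on the tube, and include $|\vec B|$ and $\|h\|$ in $A$. In the definition of $\Theta$, replace $\xi$ by

$$
f_1=\xi+\vec B\cdot\vec n_0-\vec n_0\cdot h\,\vec n_0 .
$$

We claim that (23) then holds with an absolute constant in place of $100$.

Absorb $\epsilon$ as before, and let $C$ denote absolute constants. For small $\alpha$ and $|\vec e-\vec n_0|\le1/5$, we have on the tube

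$$
|f|+|\partial_ef|\le C\alpha,\qquad |f-f_1|\le C\alpha\,(\alpha+|\vec e-\vec n_0|). \tag{A4}
$$

By Cauchy's estimate, the spatial gradients of $f$ and $f-f_1$ obey the same bounds divided by $\rho$, on the tube of half the radius.

We repeat section IV B with the hypothesis $|\vec e-\vec n|\le\Lambda\alpha$, where $\Lambda\ge1$. Then $|\vec e-\vec n_0|\le\Lambda\alpha+\rho/r$. Applying (24) to $f_1$ and (A4) to the remainder gives

$$
\Big|\int_0^\tau\nabla f\,d\tau'\Big|\le C\alpha(1+\Lambda\beta),\qquad \int_0^\tau|\nabla f|\,d\tau'\le C\beta .
$$

Since $|\vec e(0)-\vec n|\le C\alpha$, the analogue of (25) yields $|\vec e-\vec n|\le C_1\alpha(1+\Lambda\beta)$, with $C_1\ge1$ absolute.

Choose $\Lambda=4C_1$, and require $\Lambda\beta\le1$. The hypothesis is then strictly improved. Also $|d\vec X/d\tau|\le C\alpha$, so $Y$ has length less than $\rho/2$ for small $\beta$. We obtain $|\vec X|\le C\beta\rho$ and $|\ln\omega|\le C\alpha$. The additional terms in (A3) are $O(\alpha)$. Section IV C therefore applies once $\beta$ is below an absolute constant, which proves the claim.

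The same proof covers the convention of [4], in which the metric contains $1+2\epsilon\Psi$ and $1+2\epsilon\Phi$. Converting to (2) changes the fields by holomorphic terms of order $\epsilon^2A^2$, and (A4) allows for such terms.

## Appendix B: Calculations for the Gaussian model

The standard probabilistic theorems used below can be found in [22].

### 1. Integrated fields

The decay of $P$ makes $u$ almost surely entire, with $\mathbb E|u(\vec z)|^2$ bounded when ${\rm Im}\,\vec z$ is bounded. The mean value inequality and Gaussianity show that the supremum of any derivative of $u$ over a unit ball has finite moments of all orders. These moments are invariant under real translations.

Let $M_N$ be the supremum of $u$ and its first three derivatives, in modulus, over $|{\rm Re}\,\vec z\,|\le3N$, $|{\rm Im}\,\vec z\,|\le2$. We cover this set by $O(N^3)$ unit balls and use the 24th moment. This gives

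$$
M_N=O_P(N^{1/8}), \tag{B1}
$$

and hence the first estimate in (29).

Write $\vec n$ for the fixed direction, and define

$$
W_N(t,\vec z)=N^{1/2}\int_0^tG(s)\,u(Ns\vec n+\vec z)\,ds .
$$

With $q_\parallel=\vec q\cdot\vec n$, we have

$$
\mathbb E|W_N(t,\vec z)-W_N(t',\vec z)|^2
=N\int P\,e^{-2\vec q\cdot{\rm Im}\,\vec z}\,\Big|\int_{t'}^tG\,e^{iNq_\parallel s}ds\Big|^2d^3q\le C|t-t'| .
$$

The inequality follows by bounding $Pe^{-2\vec q\cdot{\rm Im}\vec z}$ by its supremum over $q_\parallel$, and applying Plancherel's theorem in $q_\parallel$. The constant is independent of $N$ and locally uniform in $\vec z$.

By Gaussianity and the mean value inequality, the fourth moment of this increment is at most $C|t-t'|^2$, in the $C^4$ norm on any ball. Kolmogorov's criterion shows that the family $W_N$ is tight in $C([0,1];C^3_{\rm loc})$.

Let $W_N^0$ denote the case $G=1$. For $Y=(T,\vec z/N)$, integration by parts gives

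$$
Q(\tau,Y)=N^{1/2}\Big\{G(\tau+T)\nabla W^0_N(\tau,\vec z)-\int_0^\tau\dot G(s+T)\,\nabla W_N^0(s,\vec z)\,ds\Big\}.
$$

Tightness now gives $\Theta=O_P(N^{1/2})$, which completes the proof of (29).

From here on $\vec z$ is real. In the covariance of $W_N$, substitute $q_\parallel\to q_\parallel/N$ and use dominated convergence and Plancherel's theorem. We find that $W_N$ converges in law to a centred Gaussian field $W$, with

$$
\mathbb E\,W(t,\vec z)W(t',\vec z\,')=2\pi\int_0^{\min(t,t')}G^2ds\ \int P(|\vec q_\perp|)\,e^{i\vec q_\perp\cdot(\vec z-\vec z\,')}d^2q_\perp . \tag{B2}
$$

The field $W$ is homogeneous in $\vec z$ and has independent increments in $t$.

By Skorokhod's theorem we may use a separate copy of $u$ for each $N$, chosen so that $W_N\to W$ and $N^{-1/4}M_N\to0$ almost surely. The error terms below are understood for each such realization.

### 2. Focusing along the true ray

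Set $\epsilon=\sigma N^{-3/2}$, $\vec U=N\vec X$ and $\vec\theta=N(\vec e-\vec n)$. Equation (3) becomes

$$
\dot{\vec U}=\vec\theta+O(N^{-1/2}M_N),\qquad
\dot{\vec\theta}=-\sigma N^{1/2}G\,\Pi_e\nabla u(Nt\vec n+\vec U).
$$

For any constant-coefficient derivative $\partial$ of order at most two, the chain rule gives

$$
N^{1/2}\int_0^tG\,\partial u(Ns\vec n+\vec U)\,ds=\partial W_N(t,\vec U(t))-\int_0^t\nabla\partial W_N(s,\vec U)\cdot\dot{\vec U}\,ds . \tag{B3}
$$

Introduce $\vec S=\vec\theta+\sigma\Pi_n\nabla W_N(t,\vec U)$. Using (B3) and $\|\Pi_e-\Pi_n\|\le2|\vec\theta|/N$, we obtain

$$
\begin{aligned}
\dot{\vec U}&=\vec S-\sigma\Pi_n\nabla W_N+O(N^{-1/2}M_N),\\
\dot{\vec S}&=\sigma\,\Pi_n(\nabla\nabla W_N)\,\dot{\vec U}+O(N^{-1/2}M_N|\vec\theta|),
\end{aligned}\tag{B4}
$$

with zero initial data.

The limiting system is (B4) with $W$ in place of $W_N$ and without the error terms. It is locally Lipschitz in $(\vec U,\vec S)$. Its solution also exists on all of $[0,1]$. Indeed, suprema of derivatives of $W$ over $t$ and a unit ball have Gaussian tails. Homogeneity and the Borel–Cantelli lemma then give

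$$
|\nabla W|+|\nabla\nabla W|\le C\ln(2+|\vec z\,|),
$$

with a random constant $C$. So $J=2+|\vec U|+|\vec S|$ satisfies $\dot J\le CJ\ln J$, and cannot blow up.

Gronwall's inequality now shows that $\vec U$ converges in $C^1[0,1]$ to the limiting solution $\vec U_\infty$, and that $\vec\theta$ stays bounded.

Choose the axis $x^1$ along $\vec s_1(0)$. Let $b_N(t)$ be the expression (B3) with $\partial=\partial_1^2$. It converges uniformly to

$$
b(t)=\partial_1^2W(t,\vec U_\infty(t))-\int_0^t\nabla\partial_1^2W(s,\vec U_\infty)\cdot\dot{\vec U}_\infty\,ds .
$$

Summation by parts shows that $b(t)$ is the limit, over finer and finer partitions, of

$$
\sum_i\Big[\partial_1^2W\big(t_{i+1},\vec U_\infty(t_i)\big)-\partial_1^2W\big(t_i,\vec U_\infty(t_i)\big)\Big].
$$

The point $\vec U_\infty(t_i)$ depends only on $W$ up to time $t_i$. Conditional on that history, (B2) shows that the $i$th term is a centred Gaussian with the deterministic variance

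$$
\nu\int_{t_i}^{t_{i+1}}G^2ds,\qquad \nu=2\pi\int P\,q_1^4\,d^2q_\perp>0 .
$$

It follows that $b$ is a centred Gaussian process with independent increments and variance $\nu\int_0^tG^2ds$. Its law does not depend on $\sigma$.

We next estimate the other quantities in (30).

* By (B1), $c=1+O(1/N)$.
* Equation (B3) with $\partial=\vec n\cdot\nabla$ gives $\ln\omega=O(1/N)+O(N^{-3/2}M_N)=O(1/N)$.
* The transport law for the screen gives $\Pi_n\dot{\vec s}_1=O(N^{-3/2}M_N)$. Also $\vec n\cdot\vec s_1=-(\vec e-\vec n)\cdot\vec s_1=O(1/N)$. Hence $\vec s_1=\vec s_1(0)+O(1/N)$.

Since $\epsilon\nabla\nabla\xi=O(N^{1/2}M_N)$, these corrections change (30) by $O(N^{-1/2}M_N)$, which tends to zero. For $\phi=(\varphi,0)$, with $\varphi$ smooth and supported in $(0,\frac12)$, we conclude that

$$
\mathcal I_\epsilon[\phi]\ \longrightarrow\ \int\dot\varphi^2dt-\sigma\int\varphi^2\,db . \tag{B5}
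$$

Finally, choose $\ell$ nonzero functions $\varphi_1,\dots,\varphi_\ell$ with disjoint supports in $(0,\frac12)$. The variables $\int\varphi_j^2\,db$ are independent centred Gaussians. They are nondegenerate, because the zeros of $G$ are isolated.

The probability that all $\ell$ limits in (B5) are nonnegative therefore tends to $2^{-\ell}$ as $\sigma\to\infty$. Choose first $\ell$ and then $\sigma$ so that this probability is less than $\delta/8$. For all large $N$, the form (30) then takes a negative value with probability at least $1-\delta/4$. This is the statement used in section V C.
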